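# A short proof of Dinh's large deviation theorems for Wigner matrices and random polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh proved an exponential deviation bound in the semicircle law under a fourth moment condition, together with two abstract theorems on the zeros of random polynomials. We derive all three theorems, with smaller prefactors, from two short lemmas. The idea is to control the polynomial on average instead of uniformly. This removes the need for Markov-type polynomial inequalities, and it reduces the random matrix computation to Pythagoras' theorem.

## 1. Results and background

For a compactly supported probability measure $\mu$ on $\mathbb C$, let $u_\mu(z)=\int\log|z-a|\,d\mu(a)$. Following [D], put

$$
\operatorname{dist}(\mu,\nu)=\int_{\mathbb C}|u_\mu-u_\nu|\,\frac{d^2z}{\pi(1+|z|^2)^2},
$$

where $d^2z$ is area measure. If $Q$ is a monic polynomial of degree $n\ge1$, then $\mu_Q$ denotes the normalized counting measure of its zeros, whose potential is $\frac1n\log|Q|$. The semicircle law $\mu_{\rm sc}$ has density $\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$.

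**Theorem 1.** *Let $\alpha,\beta\ge0$. Let $M=(\xi_{ij})$ be an $n\times n$ Hermitian matrix whose entries $\xi_{ij}$, $i\le j$, are independent and centred, with*

$$
\mathbb E\,\xi_{ii}^2\le\alpha,\qquad \mathbb E|\xi_{ij}|^2=1,\qquad \mathbb E|\xi_{ij}|^4\le\beta\qquad(i\ne j).
$$

*Let $\mu$ be the empirical spectral distribution of $n^{-1/2}M$. There is a universal constant $A>0$ such that for every $\delta>0$, outside a set of matrices of probability at most*

$$
4n^2e^{\alpha+\beta/2}e^{-\delta n/A},
$$

*we have $\operatorname{dist}(\mu,\mu_{\rm sc})\le\delta$, and $|\mu(I)-\mu_{\rm sc}(I)|\le\sqrt\delta$ for all intervals $I\subset\mathbb R$.*

A *smooth arc* is the image of an injective $C^\infty$ map $[0,1]\to\mathbb C$ with non-vanishing derivative. Smooth curves are understood to be embedded.

**Theorem 2.** *Let $\mu_0$ be a probability measure on a smooth arc $K$, whose potential $u_0$ is finite and continuous on $K$. Let $p>0$ and $c\ge1$, and let $Q$ be a random monic polynomial of degree $n$ such that*

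$$
\mathbb E|Q(z)|^p\le c\,e^{pnu_0(z)}\qquad(z\in K).
$$

*(a) There is $A=A(K)>0$ such that for every $\delta>0$,*

$$
\mathbb P\{\operatorname{dist}(\mu_Q,\mu_0)\ge\delta\}\le 2c\,e^{-p\delta n/A}.
$$

*(b) Let $l\supset K$ be a smooth curve which is a closed subset of $\mathbb C$ and almost surely contains the zeros of $Q$. Let $L\subset l$ be closed, and suppose that $\mu_0$ has bounded density with respect to arc length in a neighbourhood of $L$. Then there is $A=A(K,l,L,\mu_0)>0$ such that for every $\delta>0$,*

$$
\mathbb P\{|\mu_Q(I)-\mu_0(I)|\ge\sqrt\delta\ \text{ for some arc } I\subset L\}\le 2c\,e^{-p\delta n/A}.
$$

### Previous work

Theorem 1 is Dinh's [D, Theorem 1.3], where the prefactor $4n^2$ is $An^A$. Theorem 2 contains [D, Theorems 1.1 and 1.2], where $u_0$ must be Hölder continuous and the prefactor $2c$ is $An^Ac$. I know of no earlier proof of these theorems other than the original one.

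Dinh and Vu [DV] applied the same method to covariance matrices. Resolvent methods give finer local information when the fourth moments are uniformly bounded [GNT]. For identically distributed entries, exact generating functions for the second moment of the characteristic polynomial are known [GK, BLP].

### What is new

The contribution is the proof, which also gives the improvements just described. Dinh controls the supremum over $K$ of $h=\frac1n\log|Q|-u_0$. We control only an average of $h^+=\max(h,0)$. There are three simplifications.

1. The passage from moments to the supremum, by Szegő's version of Markov's inequality, a net and a union bound [D, Lemmas 2.8–2.9], is replaced by Jensen's inequality.
2. Only a Gaussian average of $\mathbb E\det(x-M)^2$ is needed, and orthogonality computes it. Lemma 3 below replaces the seven lemmas [D, 3.2–3.8] and [D, Proposition 3.9]. It uses no inclusion–exclusion, no classification of pairs of permutations, and no pointwise estimate for Hermite polynomials.
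3. One conformal map treats both distances, including at the endpoints of $K$, so no auxiliary closed curves are needed. For Theorem 1 this map is $w+1/w$, and no boundary regularity theory is used.

Several ingredients have precedents. The expansion of a characteristic polynomial in cycles and matching polynomials is classical [GG]. Koehler and Leung [KL] use such a resummation over matchings for Wigner matrices, to prove limit theorems away from the limiting spectrum. Replacing a supremum by a mean of $\log^+$ is Mignotte's refinement [Mi] of the Erdős–Turán theorem on the circle; see [So] for an exposition and [PS] for its use with random polynomials. The use of the sub-mean inequality and a cut-off function in Lemma 4 follows [D]. No result of these papers is assumed below.

## 2. The second moment

Let $\gamma$ be the standard Gaussian measure on $\mathbb R$. The monic Hermite polynomials and their norms are

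$$
H_r(x)=\sum_{0\le j\le r/2}(-1)^j\frac{r!}{2^jj!\,(r-2j)!}\,x^{r-2j},\qquad \int H_r^2\,d\gamma=r!.
$$

The fraction counts the ways to choose $j$ disjoint pairs among $r$ points. So $H_r$ is the sum over all partial matchings of $r$ points, with a factor $-1$ for each pair and a factor $x$ for each unmatched point.

**Lemma 3.** *For $M$ as in Theorem 1,*

$$
\mathbb E\int\det(x-M)^2\,d\gamma(x)\le n!\,n^2e^{\alpha+\beta/2}.
$$

*Proof.* Consider the complete graph on $\{1,\dots,n\}$ with a loop at each vertex. A *block* $b$ is a loop at $i$, an edge $\{i,j\}$, or an unoriented simple cycle $i_1\dots i_k$ with $k\ge3$. Its weight $X_b$ is, respectively,

$$
-\xi_{ii},\qquad 1-|\xi_{ij}|^2,\qquad -2\operatorname{Re}(\xi_{i_1i_2}\xi_{i_2i_3}\cdots\xi_{i_ki_1}).
$$

For a family $F$ of vertex-disjoint blocks, possibly empty, put $X_F=\prod_{b\in F}X_b$. Let $r(F)$ be the number of vertices not covered by $F$.

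*Expansion.* Write $\det(x-M)$ as a sum over permutations and factor each term over cycles. A fixed point contributes $x+X_b$. A transposition contributes $-|\xi_{ij}|^2=-1+X_b$. The two orientations of a longer cycle together contribute $X_b$.

Multiply out, and collect the terms that contain the same family $F$ of weights. On the vertices not covered by $F$, the factors $x$ and $-1$ run over all partial matchings. Hence

$$
\det(x-M)=\sum_F X_F\,H_{r(F)}(x).
$$

*Orthogonality.* Disjoint blocks are independent, so $\mathbb EX_F^2=\prod_{b\in F}\mathbb EX_b^2$. For the three kinds of block, $\mathbb EX_b^2$ is at most $\alpha$, $\beta$ and $4$ respectively.

A family is determined by its set of edges and loops, since its blocks are the connected components. So if $F\ne F'$, some edge or loop $ij$ occurs in only one of them, say $F$. Then $X_{F'}$ does not involve $\xi_{ij}$, while integrating $X_F$ over $\xi_{ij}$ alone gives $0$. Thus $\mathbb E X_FX_{F'}=0$, and

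$$
\mathbb E\int\det(x-M)^2\,d\gamma(x)=\sum_F r(F)!\prod_{b\in F}\mathbb EX_b^2. \tag{1}
$$

*Counting.* A set of $k$ vertices is the vertex set of $k!/s_k$ blocks, where $s_1=1$, $s_2=2$, and $s_k=2k$ for $k\ge3$. So the number of families having $j_k$ blocks of size $k$ for each $k$ is

$$
\frac{n!}{r!}\prod_{k=1}^n\frac1{s_k^{j_k}\,j_k!},\qquad\text{where } r=n-\sum_k kj_k\ge0 .
$$

The factor $r!$ cancels in (1). Summing over all $j_1,\dots,j_n\ge0$ without restriction, we find that (1) is at most

$$
n!\exp\Big(\alpha+\frac\beta2+\sum_{k=3}^n\frac4{2k}\Big)\le n!\,n^2e^{\alpha+\beta/2}.\qquad\blacksquare
$$

## 3. A deterministic lemma

Let $\mu_0$ be a probability measure on a smooth arc $K$, with potential $u_0$ continuous on $\mathbb C$. Let $\varphi$ map the unit disc $\mathbb D$ conformally onto $(\mathbb C\cup\{\infty\})\setminus K$, with $\varphi(0)=\infty$. We use two properties of this map:

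$$
w^2\varphi'(w)\ \text{is bounded},\qquad
\Big|\frac{w\varphi'(w)}{\varphi(w)-x}\Big|\le\frac2{1-|w|}\quad\text{for all }x\in K. \tag{2}
$$

For Theorem 1 we need only $K=[-2,2]$ and $\varphi(w)=w+1/w$. In this case (2) is immediate from

$$
w^2\varphi'(w)=w^2-1,\qquad
\frac{-w\varphi'(w)}{\varphi(w)-2\cos t}=\frac{1-w^2}{1-2w\cos t+w^2}=1+2\sum_{k\ge1}w^k\cos kt .
$$

For general arcs, (2) is classical and is checked in Section 5.

By the first property, $\varphi$ extends continuously to the unit circle, which it maps into $K$. For a monic polynomial $Q$ of degree $n$, define

$$
h=\frac1n\log|Q|-u_0,\qquad m(Q)=\frac1{2\pi}\int_0^{2\pi}h^+\big(\varphi(e^{i\theta})\big)\,d\theta .
$$

Write $S_\varepsilon$ for the open $\varepsilon$-neighbourhood of a set $S\subset\mathbb C$.

**Lemma 4.** *There is $C=C(K)$ such that, if $\varepsilon>0$ and $m(Q)\le\varepsilon^2$, then*

$$
\operatorname{dist}(\mu_Q,\mu_0)\le C\varepsilon^2
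\qquad\text{and}\qquad
\mu_Q(S)\le\mu_0(S_\varepsilon)+C\varepsilon\quad\text{for every Borel set }S\subset\mathbb C .
$$

*Proof.* Throughout, $C\ge1$ depends only on $K$ and may change from line to line.

The function $h$ is subharmonic off $K$. It is harmonic near $\infty$ and tends to $0$ there. So $v=h\circ\varphi$ is subharmonic in $\mathbb D$ with $v(0)=0$. The function $v^+$ is subharmonic too, and is continuous on $\overline{\mathbb D}$.

Let $\langle\cdot\rangle_r$ denote the mean over the circle $|w|=r$. Circular means of subharmonic functions increase with $r$, so for $0<r<1$,

$$
\langle|v|\rangle_r=2\langle v^+\rangle_r-\langle v\rangle_r\le2\langle v^+\rangle_1-v(0)\le2\varepsilon^2 .
$$

Suppose that a weight $\rho\ge0$ satisfies $\rho(\varphi(w))\,|\varphi'(w)|^2\le R(|w|)$ for some function $R$. Since $K$ has zero area, substituting $z=\varphi(w)$ and using polar coordinates gives

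$$
\int_{\mathbb C}|h|\,\rho\,d^2z\le4\pi\varepsilon^2\int_0^1R(r)\,dr. \tag{3}
$$

First take $\rho(z)=\pi^{-1}(1+|z|^2)^{-2}$. By (2), and because $\varphi$ has a pole at $0$, we may take $R$ constant. This proves the first assertion.

For the second assertion we may assume $\varepsilon\le1$. Take $\rho=\mathbf 1_{K_\varepsilon}$. If $\varphi(w)\in K_\varepsilon$, then $|w|\ge1/C$, so (2) gives

$$
|\varphi'(w)|\le C\min\Big\{1,\frac{\varepsilon}{1-|w|}\Big\}.
$$

Since $\int_0^1\min\{1,\varepsilon/s\}^2\,ds\le2\varepsilon$, inequality (3) yields

$$
\int_{K_\varepsilon}|h|\,d^2z\le C\varepsilon^3. \tag{4}
$$

Let $B=K\setminus S_\varepsilon$, so that $B_\varepsilon\subset K_\varepsilon\setminus S$. Convolve the indicator of $B_{\varepsilon/2}$ with a standard mollifier of radius $\varepsilon/4$. This gives a smooth function $0\le\chi\le1$, equal to $1$ on $B$ and supported in $B_\varepsilon$, with $|\Delta\chi|\le C\varepsilon^{-2}$. Since $\Delta h=2\pi(\mu_Q-\mu_0)$ in the sense of distributions, (4) gives

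$$
1-\mu_Q(S)\ge\int\chi\,d\mu_Q=\int\chi\,d\mu_0+\frac1{2\pi}\int h\,\Delta\chi\,d^2z\ge1-\mu_0(S_\varepsilon)-C\varepsilon.\qquad\blacksquare
$$

## 4. Proof of Theorem 1

Take $K=[-2,2]$, $\mu_0=\mu_{\rm sc}$ and $Q(x)=n^{-n/2}\det(\sqrt n\,x-M)$, so that $\mu_Q=\mu$. The potential $u_0$ is continuous because $\mu_{\rm sc}$ has bounded density. On $K$ it is given by the standard formula

$$
u_0(x)=\frac{x^2}4-\frac12 .
$$

To check this, write $x=2\cos\theta$ and integrate the $L^2$ Fourier series

$$
\log|2\cos\theta-2\cos t|=-2\sum_{k\ge1}\frac{\cos k\theta\cos kt}k
$$

against $\frac1\pi(1-\cos2t)\,dt$ on $[0,\pi]$, which is $\mu_{\rm sc}$ in the variable $t$. The result is $\frac12\cos2\theta$, as claimed.

Thus $e^{2nh(x)}=Q(x)^2e^{n-nx^2/2}$ on $K$. Substituting $y=\sqrt n\,x$, and using Lemma 3 and $n!\le e\,n^{n+1/2}e^{-n}$, we get

$$
\mathbb E\int_{-2}^2e^{2nh}\,dx\le\frac{\sqrt{2\pi}\,e^n}{n^{n+1/2}}\;\mathbb E\int\det(y-M)^2\,d\gamma(y)\le7n^2e^{\alpha+\beta/2}.
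$$

Since $\int_0^\pi\log(2\sin\theta)\,d\theta=0$, Jensen's inequality gives

$$
e^{2nm(Q)}=\exp\Big(\frac1\pi\int_0^\pi\big[2nh^+(2\cos\theta)+\log(2\sin\theta)\big]\,d\theta\Big)\le\frac1\pi\int_{-2}^2e^{2nh^+}\,dx .
$$

Now $e^{2nh^+}\le1+e^{2nh}$ and $(4+7)/\pi<4$, so $\mathbb E\,e^{2nm(Q)}\le4n^2e^{\alpha+\beta/2}$. Hence, for every $\varepsilon>0$,

$$
\mathbb P\{m(Q)>\varepsilon^2\}\le4n^2e^{\alpha+\beta/2}e^{-2n\varepsilon^2}. \tag{5}
$$

Suppose that $m(Q)\le\varepsilon^2$. Lemma 4 gives $\operatorname{dist}(\mu,\mu_{\rm sc})\le C\varepsilon^2$, with $C$ universal. For an interval $I$, apply the lemma to $S=I$ and to $S=\mathbb R\setminus I$. In both cases $\mathbb R\cap(S_\varepsilon\setminus S)$ has length at most $2\varepsilon$, and the density of $\mu_{\rm sc}$ is at most $1/\pi$. Both measures give mass $1$ to $\mathbb R$, so

$$
|\mu(I)-\mu_{\rm sc}(I)|\le(C+1)\varepsilon .
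$$

Taking $\varepsilon=\sqrt\delta/(C+1)$ in (5) proves the theorem, with $A=(C+1)^2/2$. $\blacksquare$

## 5. Proof of Theorem 2

**Lemma 4 applies.** We use three textbook facts.

- *Continuity principle* [R, Theorem 3.1.3]. If the potential of a compactly supported finite positive measure is continuous on the support, then it is continuous on $\mathbb C$.
- *Koebe's distortion theorem* [Du, Theorem 2.7]. If $f$ is holomorphic and injective in $\mathbb D$ and $f(0)=0$, then $|wf'(w)/f(w)|\le(1+|w|)/(1-|w|)$.
- *Kellogg–Warschawski theorem* [P, Theorem 3.6]. A conformal map of $\mathbb D$ onto the inside of a smooth Jordan curve has bounded derivative.

The first fact shows that $u_0$ is continuous on $\mathbb C$. The second, applied to $f=1/(\varphi-x)$, gives the second property in (2).

For the first property in (2), make an affine change of variable so that $K$ has endpoints $\pm2$. The map $J(w)=w+1/w$ is a double cover of the sphere branched only over $\pm2$, so $J^{-1}(K)$ is a Jordan curve. This curve is smooth even at $\pm1$. Indeed, there $J$ is the squaring map in suitable local coordinates, and a smooth arc $t\mapsto tg(t)$, with $t\ge0$ and $g(0)\ne0$, lifts to the smooth curve $s\mapsto s\sqrt{g(s^2)}$.

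The complement of $K$ in the sphere is simply connected, so $J$ maps each side of the curve conformally onto it. Hence $\varphi=J\circ\psi$, where $\psi$ maps $\mathbb D$ conformally onto the inside of the curve and $\psi(0)=0$. By the third fact, $w^2\varphi'=\big(w^2-(w/\psi)^2\big)\psi'$ is bounded.

**The probability bound.** The hypothesis says that $\mathbb E\,e^{pnh(z)}\le c$ for $z\in K$. By Jensen's inequality and Fubini's theorem,

$$
\mathbb E\,e^{pn\,m(Q)}\le\frac1{2\pi}\int_0^{2\pi}\mathbb E\big[1+e^{pnh(\varphi(e^{i\theta}))}\big]\,d\theta\le2c .
$$

Therefore

$$
\mathbb P\{m(Q)>\varepsilon^2\}\le2c\,e^{-pn\varepsilon^2}. \tag{6}
$$

**Part (a).** Apply (6) and Lemma 4 with $\varepsilon^2=\delta/(2C)$.

**Part (b).** Let $U\supset L$ be an open set in which $\mu_0$ has density at most $D$. Since $K$ is compact, there is $\varepsilon_0>0$ with the following two properties.

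- Any $x\in K$ and $y\in l$ with $|x-y|<\varepsilon_0$ are joined by an arc of $l$ of length at most $2|x-y|$.
- Every point of $K$ within distance $2\varepsilon_0$ of $L$ lies in $U$.

Let $\varepsilon\le\varepsilon_0$, let $I\subset L$ be an arc, and let $S$ be either $I$ or $l\setminus I$. A point of $K\cap(S_\varepsilon\setminus S)$ is joined to $S$ by an arc of length at most $2\varepsilon$. That arc contains an endpoint of $I$, which belongs to $L$. So $K\cap(S_\varepsilon\setminus S)$ lies in $U$ and has length at most $8\varepsilon$. It follows that $\mu_0(S_\varepsilon)\le\mu_0(S)+8D\varepsilon$.

Almost surely $\mu_Q(l)=\mu_0(l)=1$. So if $m(Q)\le\varepsilon^2$, Lemma 4 applied to both choices of $S$ gives

$$
|\mu_Q(I)-\mu_0(I)|\le C'\varepsilon\quad\text{for all arcs }I\subset L,\qquad\text{where } C'=C+8D+1/\varepsilon_0 .
$$

This bound also holds trivially when $\varepsilon>\varepsilon_0$. Now apply (6) with $\varepsilon=\sqrt\delta/(2C')$. $\blacksquare$
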